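\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\MMS}{\mathbf{MMS}}
\newcommand{\DDLS}{\mathbf{DDLS}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rem}{rem}
\def\bfa{{\mathbf a}}\def\bfc{{\mathbf c}}\def\bfg{{\mathbf g}}
\def\bfx{{\mathbf x}}\def\bfF{{\mathbf F}}\def\bfZ{{\mathbf Z}}
\def\bfalp{{\boldsymbol\alpha}}\def\bfgam{{\boldsymbol\gamma}}
\def\bftet{{\boldsymbol\theta}}\def\bfxi{{\boldsymbol\xi}}
\def\Q{{\mathbb Q}}\def\R{{\mathbb R}}\def\T{{\mathbb T}}\def\Z{{\mathbb Z}}
\def\grm{{\mathfrak m}}\def\grM{{\mathfrak M}}
\def\grS{{\mathfrak S}}\def\grJ{{\mathfrak J}}
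\def\le{\leqslant}\def\ge{\geqslant}
\def\d{{\,{\rm d}}}

\begin{document}
\title[Constructing and Counting Multimagic Squares]{A Short Approach to Constructing and Counting $K$-Multimagic Squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A square matrix is \emph{$K$-multimagic} if its first $K$ entrywise powers are all magic squares. Flores proved that nontrivial $K$-multimagic squares exist in every order $N>2K(K+1)$, by finding an asymptotic formula for their number. We prove their existence for every
\[N\ge K(K+1)+2\]
using only the pigeonhole principle and four Latin squares. We also give a short proof of the asymptotic formula in the full range $N>2K(K+1)$.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

The \emph{lines} of an $N\times N$ matrix are its rows, its columns, its main diagonal and its antidiagonal, and the matrix is a \emph{magic square} of order $N$ when all of its lines have the same sum. Let $K\ge2$. An integer matrix $\bfZ=(z_{i,j})$ is a \emph{$K$-multimagic square} of order $N$, or an $\MMS(K,N)$, when $(z_{i,j}^k)$ is magic for each $1\le k\le K$.

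Some such squares involve no arithmetic at all. A \emph{transversal} of a Latin square is a set of cells in which each row, column and symbol occurs exactly once, and a $\DDLS(N)$, or doubly diagonalized Latin square, is a Latin square of order $N$ whose two diagonals are transversals. Gergely \cite{Gergely} constructed a $\DDLS(N)$ for every $N\ge4$. Whatever integers are substituted for its symbols, the result is multimagic. The following definition from \cite{Flores} sets these examples aside.

\begin{definition}
An $\MMS(K,N)$ is \emph{nontrivial} if more than $N$ distinct integers occur among its entries. We write $N_2(K)$ for the least order of a nontrivial $K$-multimagic square.
\end{definition}

The first construction valid for all $K$ is due to Derksen, Eggermont and van den Essen \cite{DEE}, and Boyer \cite{Boyer} collects the records for small $K$. The later general bounds are as follows.

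\begin{center}
\medskip
\begin{tabular}{|c|c|c|}
\hline
Upper bound on $N_2(K)$ & Method & Source\\
\hline
$(4K-2)^K$ & orthogonal arrays & Zhang, Chen and Li \cite{ZCL}\\
$2K(K+1)+1$ & circle method & Flores \cite[Theorem 1.2]{Flores}\\
\hline
\end{tabular}
\medskip
\end{center}

Rome and Yamagishi \cite{RY} independently applied the circle method to magic squares of $k$th powers. Flores \cite{Flores2} subsequently showed that for $N>2K(K+1)$ one may even ask for all entries to be distinct, a refinement which we do not consider here.

Our first aim is an elementary proof of Flores's bound, which also roughly halves it.

\begin{theorem}\label{ThmExist}
Let $K\ge2$. A nontrivial $\MMS(K,N)$ exists for every $N\ge K(K+1)+2$. In particular,
\[N_2(K)\le K(K+1)+2<2K(K+1)+1.\]
\end{theorem}

As in \cite{Flores}, an argument of Granville \cite{Granville} transfers this to the primes.

\begin{corollary}\label{CorPrimes}
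If $K\ge2$ and $N\ge K(K+1)+2$, then infinitely many nontrivial $\MMS(K,N)$ have all of their entries prime.
\end{corollary}

\section{Overview of the Paper}\label{sec:overview}

Theorem \ref{ThmExist} and its corollary are proved in section \ref{sec:construct}, which is independent of everything after it. Our second aim is to reprove the quantitative theorem \cite[Theorem 2.3]{Flores} from which Flores deduced his bound. Let $M_{K,N}(P)$ count the $\MMS(K,N)$ whose entries lie in $[-P,P]$.

We work first with a general matrix $C=[\bfc_1,\ldots,\bfc_s]\in\Z^{r\times s}$. Let $\bfF=(F_{i,k})$ be the system of forms
\[F_{i,k}(\bfx)=\sum_{1\le j\le s}c_{i,j}x_j^k\qquad(1\le i\le r,\ 1\le k\le K),\]
and let $R_K(P;C)$ count its integer zeros in $[-P,P]^s$. A zero is \emph{nonsingular} if the Jacobian of $\bfF$ has rank $rK$ there.

\begin{definition}
A \emph{basis} of $C$ is a set of $r$ indices $j$ whose columns $\bfc_j$ are linearly independent. A \emph{double packing} of size $n$ is a list of bases $B_1,\ldots,B_n$, with repetitions allowed, such that each index lies in at most two terms of the list.
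\end{definition}

\begin{theorem}\label{ThmCircle}
Let $K\ge2$. Suppose that $C$ has a double packing of size $n>2K(K+1)$ and that $\bfF$ has a nonsingular integer zero. Then there is a constant $c>0$ such that
\[R_K(P;C)\sim cP^{s-rK(K+1)/2}\qquad(P\to\infty).\]
\end{theorem}

We prove this in section \ref{sec:circle}. Multimagic squares are the zeros of such a system with $r=2N$ and $s=N^2$. For $N>2K(K+1)$ we write down a double packing in section \ref{sec:system} and a nonsingular zero in section \ref{sec:nonsing}, and so obtain the following.

\begin{theorem}[Flores]\label{ThmCount}
Let $K\ge2$ and $N>2K(K+1)$. Then, for some $c=c(K,N)>0$,
\[M_{K,N}(P)\sim cP^{N(N-K(K+1))}\qquad(P\to\infty).\]
\end{theorem}

The plan of this second proof is that of \cite{Flores}, and splitting the columns into bases is a standard device for diagonal systems (see \cite{BC,LPW}). The savings come from three places. First, a double packing bounds a moment of the generating function of order \emph{less than one}. This one estimate disposes of the minor arcs and gives the convergence of both the singular series and the singular integral. Second, since the packing is explicit, we need neither the lower bounds for the ranks of all column submatrices in \cite[\S4]{Flores} nor the partition lemma of \cite{LPW}. Third, the nonsingular zero is given by a single formula for all $N$.

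\section{An Elementary Construction}\label{sec:construct}

By the \emph{power sums} of a finite list of integers we mean the sums of their $k$th powers for $1\le k\le K$. We begin with the classical pigeonhole argument for the Prouhet--Tarry--Escott problem \cite[\S21.9]{HW}, adding a step to make the sets disjoint.

\begin{lemma}\label{LemmaPTE}
For some positive integer $m\le K(K+1)/2+1$, there are arbitrarily large families of pairwise disjoint $m$-element sets of positive integers with the same power sums.
\end{lemma}

\begin{proof}
Sort the $m$-element sets of positive integers into classes according to their power sums. The $\binom Pm$ sets contained in $\{1,\ldots,P\}$ fall into at most $m^KP^{K(K+1)/2}$ classes, so the sizes of the classes are unbounded when $m=K(K+1)/2+1$. Take the least $m\ge1$ for which they are unbounded, and let $b$ bound the sizes of the classes of $(m-1)$-element sets. At most $b$ members of a class of $m$-element sets contain a given integer, as one sees by deleting that integer. Each member therefore meets at most $mb$ members, itself included. From a class of size at least $hmb$ we may thus choose $h$ disjoint members greedily.
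\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmExist}]
Put $t=\floor{N/2}$, so that $t\ge\max\{m,4\}$, and let $u=\floor{t/m}\ge1$. Take $4u$ disjoint sets from Lemma \ref{LemmaPTE} and share them among four lists $X_1,\ldots,X_4$ of length $t$, each made of $u$ of the sets and $t-um$ zeros. The four lists have the same power sums. Let $L_i$ be a $\DDLS(t)$ whose symbols have been replaced by the terms of $X_i$, and put
\[\bfZ=\begin{bmatrix}L_1&L_2\\L_3&L_4\end{bmatrix}.\]
Every line of $\bfZ$ consists of two of the lists, so $\bfZ$ is an $\MMS(K,2t)$. The number of its distinct positive entries is
\[4um\ge2(u+1)m\ge2t+2>N.\]
This proves the theorem for even $N$, and with it the bound on $N_2(K)$.

For $N=2t+1$ we borrow the classical prolongation of Latin squares \cite{DK}. The antidiagonals of $L_1$ and $L_4$ played no part above. We choose these two blocks so that each has, besides its main diagonal, a second transversal disjoint from it. For even $t$ the antidiagonal of a $\DDLS(t)$ serves. For odd $t$ we use instead the addition table of $\Z/t\Z$, with the cells $(i,i+1)$. Mark the second transversals. Each row and column of $\bfZ$ then has one marked cell, and the diagonals of $\bfZ$ have none.

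Insert a new central row and a new central column, meeting in a $0$. Copy each marked entry vertically into the new row and horizontally into the new column, and then replace it by $0$. Every old line, the diagonals included, retains its entries and gains a $0$. The two new lines each consist of $X_1$, $X_4$ and a $0$. The result is therefore a nontrivial $\MMS(K,N)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CorPrimes}]
The square $(z_{i,j})$ just constructed has entries in $[0,H]$ for some integer $H$. By the binomial theorem, $(a+dz_{i,j})$ is a nontrivial $\MMS(K,N)$ for all integers $a$ and $d\ge1$. By the Green--Tao theorem \cite{GTprimes}, infinitely many such pairs make all of $a,a+d,\ldots,a+Hd$ prime.
\end{proof}

\section{Application of the Circle Method}\label{sec:circle}

In this section we prove Theorem \ref{ThmCircle}. We take $P$ to be a large integer, and implicit constants may depend on $K$ and $C$. We write $\T=\R/\Z$ and $e(z)=e^{2\pi iz}$, we use $\|\cdot\|$ for the distance to the nearest integer, and $|\cdot|$ for the maximum norm. For $\bftet\in\T^K$ put
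\[f(\bftet)=\frac1{2P+1}\sum_{|x|\le P}e(\theta_1x+\cdots+\theta_Kx^K),\]
so that $|f|\le1$. We quote two standard facts about this single Weyl sum.

\begin{itemize}
\item[(V)] \emph{Vinogradov's mean value theorem} (\cite[\S5]{BDG}, \cite[Corollary 1.3]{Wooley}). For every real $t>K(K+1)$,
\[\int_{\T^K}|f(\bftet)|^t\d\bftet\ll_t P^{-K(K+1)/2}.\]
\item[(W)] \emph{Weyl's estimate} (\cite[Proposition 4.3]{GTnil}). If $|f(\bftet)|\ge\delta>0$, then there is a positive integer $q\ll_\delta1$ with $\|q\theta_k\|\ll_\delta P^{-k}$ for $1\le k\le K$.
\end{itemize}

The sources sum over $1\le x\le P$, and our versions follow on splitting the sum at $0$. In \cite{GTnil} polynomials are expanded in binomial coefficients, and one passes to monomials by multiplying $q$ by $K!$. The proof in \cite{Flores} also rests on a Weyl estimate and on the mean value theorem, the latter being used there at $t=K(K+1)$ with a loss of $P^\varepsilon$.

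Let $\Delta=rK(K+1)/2$. For $\bfalp\in\T^{r\times K}$ write $\bfalp\cdot\bfF=\sum_{i,k}\alpha_{i,k}F_{i,k}$ and
\[\Phi(\bfalp)=(2P+1)^{-s}\sum_{|\bfx|\le P}e(\bfalp\cdot\bfF(\bfx))=\prod_{1\le j\le s}f(\bfc_j^T\bfalp).\]
Orthogonality gives
\begin{equation}\label{orth}
R_K(P;C)=(2P+1)^s\int_{\T^{r\times K}}\Phi(\bfalp)\d\bfalp.
\end{equation}

\begin{lemma}\label{LemmaMoment}
There is a constant $\rho\in(0,1)$ for which
\[\int_{\T^{r\times K}}|\Phi(\bfalp)|^\rho\d\bfalp\ll P^{-\Delta}.\]
\end{lemma}

\begin{proof}
Choose $\rho<1$ with $t=\rho n/2>K(K+1)$, and put $\Phi_l=\prod_{j\in B_l}|f(\bfc_j^T\bfalp)|$. Since $|f|\le1$ and no index is used more than twice, we have $|\Phi|^2\le\Phi_1\cdots\Phi_n$. Hence
\[|\Phi|^\rho\le(\Phi_1^t\cdots\Phi_n^t)^{1/n}\le\Phi_1^t+\cdots+\Phi_n^t.\]
As $B_l$ is a basis, $\bfalp\mapsto(\bfc_j^T\bfalp)_{j\in B_l}$ is a surjective endomorphism of $\T^{r\times K}$, and so preserves Haar measure. Thus $\int\Phi_l^t=(\int|f|^t)^r\ll P^{-\Delta}$ by (V).
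\end{proof}

\subsection{The Minor Arcs}

For $\bfa\in(\Q/\Z)^{r\times K}$ let $\ord\bfa$ be its additive order, and for $\bfgam\in\R^{r\times K}$ let $\bfgam_P=(\gamma_{i,k}P^{-k})$. Define the major arcs by
\[\grM(Q)=\{\bfa+\bfgam_P:\ \ord\bfa\le Q,\ |\bfgam|\le Q\}\subset\T^{r\times K},\]
and let $\grm(Q)$ be their complement. The parameter $Q$ will stay fixed as $P\to\infty$.

Suppose that $|\Phi(\bfalp)|\ge\delta>0$. Then $|f(\bfc_j^T\bfalp)|\ge\delta$ for every $j$, and (W) provides a corresponding integer $q_j$. Let $d$ be the absolute value of the determinant of the columns indexed by $B_1$. By Cramer's rule, $d\alpha_{i,k}$ is a fixed integer linear combination of the numbers $(\bfc_j^T\bfalp)_k$ with $j\in B_1$. Hence $q=d\prod_{j\in B_1}q_j$ satisfies $q\ll_\delta1$ and $\|q\alpha_{i,k}\|\ll_\delta P^{-k}$ for all $i$ and $k$. It follows that $\bfalp\in\grM(Q)$ whenever $Q\ge Q_0(\delta)$, where $Q_0(\delta)$ does not depend on $P$.

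For such $Q$ we therefore have $|\Phi|\le\delta^{1-\rho}|\Phi|^\rho$ on $\grm(Q)$, and Lemma \ref{LemmaMoment} gives
\begin{equation}\label{minor}
P^\Delta\int_{\grm(Q)}|\Phi(\bfalp)|\d\bfalp\ll\delta^{1-\rho}\qquad(Q\ge Q_0(\delta)).
\end{equation}

\subsection{The Major Arcs}

With $q$ any positive multiple of $\ord\bfa$, put
\[S(\bfa)=q^{-s}\sum_{\bfx\bmod q}e(\bfa\cdot\bfF(\bfx)),\qquad
I(\bfgam)=2^{-s}\int_{[-1,1]^s}e(\bfgam\cdot\bfF(\bfxi))\d\bfxi.\]
Fix $\bfa$ and $\bfgam$, and note that $\bfgam_P\cdot\bfF(\bfx)=\bfgam\cdot\bfF(\bfx/P)$. Sorting $\bfx$ into residue classes modulo $q$ turns $\Phi(\bfa+\bfgam_P)$ into a combination of Riemann sums, and shows that it tends to $S(\bfa)I(\bfgam)$ as $P\to\infty$. For fixed $Q$ and large $P$ the boxes making up $\grM(Q)$ are disjoint, and the map $\bfgam\mapsto\bfgam_P$ has determinant $P^{-\Delta}$. So, by bounded convergence,
\begin{equation}\label{major}
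\lim_{P\to\infty}P^\Delta\int_{\grM(Q)}\Phi(\bfalp)\d\bfalp=\sum_{\ord\bfa\le Q}S(\bfa)\int_{|\bfgam|\le Q}I(\bfgam)\d\bfgam.
\end{equation}

For the same reason, (\ref{major}) holds with $|\Phi|$, $|S|$ and $|I|$ in place of $\Phi$, $S$ and $I$. Its left side is then bounded independently of $Q$, by Lemma \ref{LemmaMoment} and the inequality $|\Phi|\le|\Phi|^\rho$. Since $S(\mathbf0)=I(\mathbf0)=1$ and $I$ is continuous, it follows that both
\[\grS=\sum_{\bfa\in(\Q/\Z)^{r\times K}}S(\bfa)\qquad\text{and}\qquad\grJ=\int_{\R^{r\times K}}I(\bfgam)\d\bfgam\]
converge absolutely. We now combine (\ref{orth}), (\ref{minor}) and (\ref{major}), letting $P\to\infty$, then $Q\to\infty$, and finally $\delta\to0$. This gives
\[R_K(P;C)=\bigl(2^s\grS\grJ+o(1)\bigr)P^{s-\Delta}.\]

\subsection{The Singular Series and Integral}

It remains to show that $\grS$ and $\grJ$ are positive, and we include the usual argument. Let $\bfx_0$ be a nonsingular integer zero of $\bfF$. Choose $rK$ variables whose Jacobian minor at $\bfx_0$ is nonzero, and call the other $s-rK$ variables \emph{free}.

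By the Chinese remainder theorem, $S(\bfa+\bfa')=S(\bfa)S(\bfa')$ when $\bfa$ and $\bfa'$ have coprime orders. Thus $\grS$ is the absolutely convergent product over primes $p$ of
\[\sigma_p=\lim_{h\to\infty}\sum_{p^h\bfa=\mathbf0}S(\bfa)=\lim_{h\to\infty}\frac{\#\{\bfx\bmod p^h:\bfF(\bfx)\equiv\mathbf0\bmod p^h\}}{p^{h(s-rK)}}.\]
Let $p^v$ exactly divide the chosen minor. By Hensel's lemma, every choice of the free variables that agrees with $\bfx_0$ modulo $p^{2v+1}$ extends to a zero of $\bfF$ in $\Z_p^s$. Hence $\sigma_p\ge p^{-(2v+1)(s-rK)}>0$ for every $p$, and so $\grS>0$.

Next, $I$ is the Fourier transform of the distribution of $\bfF(\bfxi)$, for $\bfxi$ uniform in $[-1,1]^s$. As $I$ is integrable, this distribution has a continuous density, whose value at $\mathbf0$ is $\grJ$. By homogeneity, a small positive multiple of $\bfx_0$ is a nonsingular zero in $(-1,1)^s$. Near that point, $\bfF$ and the free variables form a system of smooth coordinates. So $|\bfF(\bfxi)|\le\eta$ has probability $\gg\eta^{rK}$ as $\eta\to0$, whence $\grJ>0$. This proves Theorem \ref{ThmCircle}.\qed

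\section{Bases for the $K$-multimagic square system}\label{sec:system}

From now on $N>2K(K+1)$, and $C$ is the $2N\times N^2$ matrix of the linear equations
\begin{equation}\label{magic}
\begin{aligned}
(\text{sum of row }i)-(\text{sum of the main diagonal})&=0\qquad(1\le i\le N),\\
(\text{sum of column }j)-(\text{sum of the antidiagonal})&=0\qquad(1\le j\le N).
\end{aligned}
\end{equation}
Adding up each family shows that the two diagonals have equal sums, so the kernel of $C$ is the space of real magic squares. Therefore $M_{K,N}(P)=R_K(P;C)$, and a set of $2N$ cells is a basis precisely when it supports no nonzero real magic square. Following \cite[\S5]{Flores} and \cite{RY}, we build bases from pairs of broken diagonals. For even $N$ these are essentially the bases of \cite{Flores}.

\begin{lemma}\label{LemmaPacking}
The matrix $C$ has a double packing of size greater than $2K(K+1)$.
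\end{lemma}

\begin{proof}
Let $\tau$ be an involution of $\Z/N\Z$ with at most one fixed point, to be chosen below. It has the same cycle type as $i\mapsto N+1-i$. We may therefore label the rows and columns by $\Z/N\Z$ so that the main diagonal consists of the cells $(x,x)$ and the antidiagonal of the cells $(x,\tau(x))$. Let $D_t$ be the set of cells $(x,x+t)$, and let $\nu_t$ count the antidiagonal cells in $D_t$. Note that $\nu_0\le1$.

We claim that $D_t\cup D_{t'}$ is a basis if $t'-t$ is coprime to $N$ and either
\[\text{(i)}\ \ t,t'\ne0\text{ and }\nu_t\ne\nu_{t'},\qquad\text{or}\qquad\text{(ii)}\ \ t=0\text{ and }\nu_{t'}\ne1.\]
Indeed, let a magic square supported on this set have entries $u_x$ at $(x,x+t)$ and $v_x$ at $(x,x+t')$. Comparing row $x$ with column $x+t'$ gives $u_x=u_{x+t'-t}$. So $u_x=u$ is constant, and hence so is $v_x=v$. In case (i) the two diagonals give $0=u+v=\nu_tu+\nu_{t'}v$, whence $u=v=0$. In case (ii) they give $Nu=u+v=\nu_0u+\nu_{t'}v$. Then $v=(N-1)u$, and since $\nu_0+(N-1)\nu_{t'}\ne N$, we again have $u=v=0$.

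If $N$ is even, take $\tau(x)=1-x$. Then $\nu_t$ is $2$ for odd $t$ and $0$ for even $t$, so the $N$ sets $D_t\cup D_{t+1}$ form a double packing.

If $N$ is odd, write $\kappa=K(K+1)$, which is even. Let $\tau$ fix $0$, reverse each of the intervals $[1,\kappa]$ and $[\kappa+1,2\kappa]$, and swap any remaining residues in adjacent pairs. On each of the two intervals, $\tau(x)-x$ runs through $\pm1,\pm3,\ldots,\pm(\kappa-1)$. The residues $-\kappa,\ldots,\kappa$ are distinct, so for $0<|t|\le\kappa$ we have $\nu_t\ge2$ when $t$ is odd and $\nu_t=0$ when $t$ is even. By the claim, each of the following pairs $\{t,t'\}$ gives a basis:
\begin{align*}
&\{0,1\},\ \{0,2\},\ \{1,2\},&&\text{each taken once},\\
&\{3,4\},\ \{5,6\},\ \ldots,\ \{\kappa-1,\kappa\},&&\text{each taken twice},\\
&\{-1,-2\},\ \{-3,-4\},\ \ldots,\ \{1-\kappa,-\kappa\},&&\text{each taken twice}.
\end{align*}
Each $D_t$ with $|t|\le\kappa$ is used exactly twice, so this is a double packing of size $2\kappa+1$.
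\end{proof}

\section{Existence of a nonsingular $K$-multimagic square}\label{sec:nonsing}

As in \cite[\S5]{Flores}, we look for a nonsingular zero among the trivial squares. Ours is a coarsening of the classical knight's move pattern $i+2j$. We return to the labels $1\le i,j\le N$, write $\rem(a,N)$ for the least nonnegative residue of $a$ modulo $N$, and note that $N>2K(K+1)\ge6K$.

\begin{lemma}\label{LemmaNonsing}
The matrix with entries
\[z_{i,j}=\floor{\frac{\rem(i+2j,N)}{6}}\]
is a nonsingular zero of $\bfF$.
\end{lemma}

\begin{proof}
Along any line, suitably directed, $i+2j$ runs through $N$ terms of an arithmetic progression with difference $d\in\{1,2,3\}$. Modulo $N$, these terms cover one residue class modulo $g=\gcd(d,N)$, each of its elements $g$ times. Since $g$ divides $6$, exactly six terms fall in any block of six consecutive residues. So every line contains each of the values $0,\ldots,\floor{N/6}-1$ six times, and its remaining entries equal $\floor{N/6}$. The matrix is thus an $\MMS(K,N)$.

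Let $\bfc_{i,j}$ be the column of $C$ belonging to the cell $(i,j)$. Fix $0\le l<K$, and let $W$ be the set of cells with entry $l$. We claim that the columns belonging to $W$ span $\R^{2N}$. Suppose that $(a_1,\ldots,a_N,b_1,\ldots,b_N)$ is orthogonal to all of them. With $A=\sum a_i$ and $B=\sum b_j$, this means by (\ref{magic}) that
\[a_i+b_j=h_{i,j}\quad\text{for }(i,j)\in W,\qquad\text{where }h_{i,j}=A\mathbf1_{i=j}+B\mathbf1_{i+j=N+1}.\]
Given $j<N$, there are four rows $i$ with $6l\le\rem(i+2j,N)\le6l+3$. For these, both $(i,j)$ and $(i,j+1)$ lie in $W$, so that $h_{i,j}-h_{i,j+1}=b_j-b_{j+1}$. But the vector $(h_{i,j}-h_{i,j+1})_{1\le i\le N}$ has sum zero and at most four nonzero entries, so it cannot take the same nonzero value four times. Hence all the $b_j$ have a common value $b$. Every row has a cell of $W$ on neither diagonal, which gives $a_i=-b$. A cell of $W$ lying on the main diagonal but not the antidiagonal now gives $0=A=-Nb$, and the claim follows.

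Finally, take a linear relation among the rows of the Jacobian, and let $\bfgam_k\in\R^{2N}$ hold the coefficients of the forms of degree $k$. The relation says that
\[\bfc_{i,j}\cdot\bfg(z_{i,j})=0\quad\text{for all }i,j,\qquad\text{where }\bfg(x)=\sum_{1\le k\le K}kx^{k-1}\bfgam_k.\]
By the claim, $\bfg(l)=\mathbf0$ for $l=0,\ldots,K-1$. Since $\bfg$ has degree less than $K$, every $\bfgam_k$ vanishes, and the Jacobian has full rank.
\end{proof}

Lemmas \ref{LemmaPacking} and \ref{LemmaNonsing} supply the two hypotheses of Theorem \ref{ThmCircle}. Taking $r=2N$ and $s=N^2$ there proves Theorem \ref{ThmCount}.

\end{document}
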